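# The orthogonality catastrophe for long range potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the overlap $S$ between the ground states of a quantum gas in a box of size $L$, with and without an impurity potential decaying like $|x|^{-\alpha}$. For the ideal Fermi gas on the half line we find the asymptotics of $\log|S|$, with the exact constant, for all long range exponents $0<\alpha\le1$. For a Coulomb tail, Anderson's power law is replaced by $\exp(-c\log^3L)$. In dimension $d\ge2$ we prove $|S|\le\exp(-cL^{d+1-2\alpha})$ for the ideal Fermi gas whenever $\alpha<(d+1)/2$. We also prove stretched exponential decay for interacting fermions and bosons at arbitrary coupling, in a range which contains the Coulomb tail in three dimensions.

*MSC:* 81Q10, 81V70, 34L40, 82B10.

*Key words:* Orthogonality catastrophe, long range potentials, Fermi gas, sum rules.

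## 1. Introduction

Our subject is the effect of one long range impurity on the ground state of a large quantum gas. We consider

$$H_\lambda=\sum_{i=1}^N\big(-\Delta_i+\lambda V(x_i)\big)+\sum_{i<j}w(x_i-x_j),\qquad 0\le\lambda\le1,\tag{1.1}$$

with Dirichlet conditions in $\Lambda=(0,L)$ if $d=1$ and in $\Lambda=(-L,L)^d$ if $d\ge2$. The potential $V$ is real and smooth, and for some $\alpha>0$

$$|\partial^\beta V(x)|\le C_\beta\langle x\rangle^{-\alpha-|\beta|}\quad\text{for all }\beta,\tag{1.2}$$

where $\langle x\rangle=(1+x^2)^{1/2}$. Let $\Psi_\lambda$ be a normalized ground state, with energy $E_\lambda$. For the ideal Fermi gas ($w=0$) it is a Slater determinant of $N$ lowest eigenfunctions. Any choice is allowed in case of degeneracy. The problem is to find the size of

$$S=\langle\Psi_0,\Psi_1\rangle$$

when $L\to\infty$ and $N/L^d$ tends to a positive limit.

Anderson [3] discovered that for the ideal Fermi gas and a local impurity, $S$ vanishes like a power of $L$. For one partial wave, with phase shift $\delta$ at the Fermi energy, his law is $-\log|S|\sim(\delta^2/2\pi^2)\log L$. Rigorous power law bounds were obtained in [12] for $d=1$ and in [8, 9] in any dimension. An infinite volume version was studied in [6]. Exact exponents were found for a point interaction [7] and for a magnetic perturbation on the line [11].

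These results concern short range perturbations, and their exponents are expressed through scattering data. They give no asymptotic law for a Coulomb tail, where the phase shift diverges. They also concern non-interacting particles. To our knowledge the long range problem has been open even for the ideal gas on the half line, where we solve it here. A direct use of WKB approximations in the determinant $S$ is difficult, since the relevant singular values can be much smaller than the WKB errors. We work instead with exact ground states and exact conservation laws.

For $d=1$ we parametrize potentials by a phase, following Milne [13]. To an increasing function $\varphi$ with $\varphi(0)=0$ and $\varphi(L)=N\pi$ we associate

$$h[\varphi]=-\partial_x^2+Q[\varphi],\qquad Q[\varphi]=-\varphi'^2+\varphi'^{1/2}\big(\varphi'^{-1/2}\big)''.\tag{1.3}$$

The functions $\varphi'^{-1/2}e^{\pm i\varphi}$ solve $h[\varphi]u=0$. Up to additive constants, the free and perturbed operators correspond to two phases $\varphi_0$ and $\varphi_1$. Their difference $\theta=\varphi_1-\varphi_0$ is a position dependent phase shift. With $\omega=(-\partial_x^2)^{1/2}$ under Dirichlet conditions, we shall prove in the long range case that

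$$-\log|S|\sim(4\pi)^{-1}\|\omega^{1/2}\theta\|^2.\tag{1.4}$$

This is the Gaussian formula suggested by bosonization [16]. For $\theta\approx\delta(1-x/L)$ it gives back Anderson's law. The main point of the proof is that a change of phase moves the ground state by transport of the particles, up to an error with one more derivative. We then remove $\theta$ scale by scale along $e^{-t\omega}\theta$, a linearized form of the hydrodynamic instantons used heuristically in [1]. The results are as follows.

**Proposition 1.1.** *Consider the ideal Fermi gas with $d=1$ and $N\pi/L\to k_F>0$. Let $V$ satisfy (1.2) with $0<\alpha\le1$, and let $x^\alpha V(x)\to\kappa\ne0$ as $x\to\infty$. Then*

$$-\log|S|\sim\frac{\kappa^2}{24\pi^2k_F^2}(\log L)^3\qquad\text{if }\alpha=1,\tag{1.5}$$

$$-\log|S|\sim\frac{\kappa^2L^{2-2\alpha}}{8\pi^2k_F^2}\sum_{n\ge1}\frac1n\Big(\int_0^1y^{-\alpha}\cos(n\pi y)\,dy\Big)^2\qquad\text{if }\alpha<1.\tag{1.6}$$

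**Proposition 1.2.** *Let $d\ge2$. Let $V$ satisfy (1.2), with $|x\cdot\nabla V(x)|\ge c|x|^{-\alpha}$ for large $|x|$. The following bounds hold for large $L$.*

*(1) For the ideal Fermi gas and $0<\alpha<(d+1)/2$,*

$$|S|\le\exp(-cL^{d+1-2\alpha}).\tag{1.7}$$

*(2) Let $w\in C_0^2(\mathbb R^d)$ be even and nonnegative, with $w(0)>0$, and let the particles be fermions or bosons. Then (1.7) holds for $0<\alpha<d/2-1$. For $d/2-1<\alpha<d/2$,*

$$|S|\le\exp(-cL^\gamma),\qquad\gamma=\frac{(d-2\alpha)(2d+2-\alpha)}{2(d-\alpha)}.\tag{1.8}$$

*For $\alpha=d/2-1>0$, $|S|\le\exp(-cL^3(\log L)^{-1/2})$.*

For a Coulomb tail in three dimensions this gives $\exp(-cL^2)$ for the ideal gas and $\exp(-cL^{7/4})$ for the interacting gas. We prove no lower bounds for $d\ge2$, and we do not expect $\gamma$ to be optimal.

Section 2 contains three general lemmas. Section 3 describes the dependence of the ground state on the phase. Proposition 1.1 is derived in Section 4 from the more precise Proposition 4.1. Proposition 1.2 is proved in Section 5, apart from a local density bound which is deferred to Appendix A1.

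## 2. Notation and general inequalities

We write $\|\cdot\|_q$ for the norm of $L^q(\Lambda)$, omitting the subscript if $q=2$, and we set

$$\ell=\log L,\qquad[g]=(\|g\|_1\|g\|_\infty)^{1/2}\ge\|g\|.$$

The positive constants $c,C$ do not depend on $L$, which is always large. A *state* is a normalized vector $\psi$ in the form domain, with the prescribed statistics. Its one particle density is $\rho_\psi$. Its *excess energy* for a Hamiltonian $H$ with ground state energy $E$ is $\mathcal E(\psi)=\langle\psi,(H-E)\psi\rangle$.

If $\Psi$ is a ground state and $G$ is a real symmetric function, we have the usual identity [2]

$$\langle G\Psi,(H-E)G\Psi\rangle=\int|\nabla G|^2|\Psi|^2.\tag{2.1}$$

Taking $G=e^F$ gives the first lemma. It will be integrated in a parameter, as in Herbst's argument (see [4]), to give upper bounds on $|S|$.

**Lemma 2.1.** *Let $F=\sum f(x_i)+\mathrm{const}$ with $f$ real and $C^1$, and let $\psi=e^F\Psi/\|e^F\Psi\|$. Then $\mathcal E(\psi)=\int|\nabla f|^2\rho_\psi$. If $F$ depends smoothly on $t$, then $\partial_t\log\|e^F\Psi\|=\langle\psi,(\partial_tF)\psi\rangle$.*

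The lower bound uses positivity. For $d=1$, the fermionic problem is the Dirichlet problem in the simplex $0<x_1<\dots<x_N<L$. Its ground state is simple, and we take it positive and normalized there.

The Dirichlet heat kernel of a bounded convex domain at time one is comparable to the product of the ground states in its two variables [4]. By the Feynman–Kac formula, the ratio of the ground states for two bounded potentials is therefore bounded above and below. The bounds depend only on $N$, $L$ and the sup norms of the potentials, and we use them only qualitatively. For two such ground states set

$$K(\psi|\Psi)=\int\psi^2\log(\psi/\Psi).$$

Jensen's inequality for the measure $\psi^2dx$ gives

$$-\log|S|\le K(\psi|\Psi_0)+K(\psi|\Psi_1).\tag{2.2}$$

**Lemma 2.2.** *Let $\psi_t$ be the ground state of a Hamiltonian $H(t)$ in the simplex, whose potential is $C^1$ in $t$ with values in $L^\infty$. Let*

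$$M^2=\langle\dot\psi_t,(H(t)-E(t))^{-1}\dot\psi_t\rangle.$$

*Let $\Psi$ and $\mathcal E$ refer to a fixed Hamiltonian with bounded potential. Then*

$$|\partial_tK(\psi_t|\Psi)|\le2M\,\mathcal E(\psi_t)^{1/2}.\tag{2.3}$$

**Proof.** Let $G=\log(\psi_t/\Psi)$. By comparability, $G$ is bounded and $G\psi_t\in H_0^1$. Since $\dot\psi_t\perp\psi_t$, we have $\partial_tK=2\langle\dot\psi_t,G\psi_t\rangle$. Two applications of (2.1) give

$$\langle G\psi_t,(H(t)-E(t))G\psi_t\rangle=\int\psi_t^2|\nabla G|^2=\int\Psi^2|\nabla(\psi_t/\Psi)|^2=\mathcal E(\psi_t).$$

The Schwarz inequality yields (2.3). ∎

This is a form of the bound on entropy by speed and Fisher information in [15]. Up to a factor, $M^2$ is the cranking mass of Inglis [10].

We next consider an ideal Fermi gas in any dimension. Let the one particle operator $h$ have real eigenfunctions $u_j$ and eigenvalues $e_1\le e_2\le\dots$, shifted so that $e_N=0$. Let $P$ be the projection on $u_1,\dots,u_N$ and $\rho$ its density. Let $\Pi_\epsilon$ be the spectral projection for $|h|\le\epsilon$. We write $g_{mj}=\langle u_m,gu_j\rangle$, $e_{mj}=e_m-e_j$ and

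$$B_s(f,g)=\sum_{j\le N<m}e_{mj}^s\,f_{mj}\,g_{mj},\qquad B_s(f)=B_s(f,f).$$

For $s=1$ the terms with $m\le N$ may be added, since they cancel in pairs. This gives the sum rule associated with local conservation of the particle number:

$$B_1(f,g)=\sum_{j\le N}\langle fu_j,(h-e_j)gu_j\rangle=\int\rho\,\nabla f\cdot\nabla g.\tag{2.4}$$

Let $\gamma$ be the one particle density matrix of a state $\psi$, so that $0\le\gamma\le1$. As in [5], we set $D_+=P^\perp\gamma P^\perp$ and $D_-=P(1-\gamma)P$. Then

$$\int g(\rho_\psi-\rho)=\operatorname{tr}gD_+-\operatorname{tr}gD_-+2\operatorname{Re}\sum_{j\le N<m}g_{mj}\gamma_{jm}.\tag{2.5}$$

**Lemma 2.3.** *With $\mathcal E=\mathcal E(\psi)$ and any $\epsilon>0$,*

$$\sum_{j\le N<m}e_{mj}|\gamma_{jm}|^2\le\mathcal E,\qquad e_{N+1}\operatorname{tr}D_\pm\le\mathcal E,\tag{2.6}$$

$$\operatorname{tr}|g|D_\pm\le2\operatorname{tr}|g|\Pi_\epsilon+2\|g\|_\infty\,\mathcal E/\epsilon.\tag{2.7}$$

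**Proof.** We have $\mathcal E=\operatorname{tr}|h|(D_++D_-)$ and $\operatorname{tr}D_+=\operatorname{tr}D_-$. Since $\gamma^2\le\gamma$,

$$\sum_{j\le N}|\gamma_{jm}|^2\le\gamma_{mm},\qquad\sum_{m>N}|\gamma_{jm}|^2\le1-\gamma_{jj}.$$

This proves (2.6). For (2.7), use $D_\pm\le2\Pi_\epsilon+2\Pi_\epsilon^\perp D_\pm\Pi_\epsilon^\perp$. ∎

## 3. Dependence of the ground state on the phase

In this section and the next, $d=1$, $w=0$ and $k=N\pi/L$. A smooth phase is *admissible* if

$$\varphi(0)=0,\quad\varphi(L)=N\pi,\quad A^{-1}\le\varphi'\le A,\quad|\varphi^{(j)}|\le A\ \ (j=2,3,4),$$

for a fixed constant $A$. These phases form a convex set. We denote by $\Psi[\varphi]$ the $N$ particle ground state for $h[\varphi]$, and by $\mathcal E(\varphi|\tilde\varphi)$ its excess energy for the Hamiltonian with phase $\tilde\varphi$. The free gas corresponds to $\varphi_0(x)=kx$.

The eigenfunction $\varphi'^{-1/2}\sin\varphi$ has $N-1$ interior zeros. Hence $e_N=0$ for every admissible phase.

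**Lemma 3.1.** *For $h=h[\varphi]$ with $\varphi$ admissible,*

$$\rho\le C,\qquad B_{-1}(g)\le C\ell\|g\|^2,\tag{3.1}$$

*and every state satisfies*

$$\Big|\int g(\rho_\psi-\rho)\Big|\le C\big(\ell\,\mathcal E(\psi)\big)^{1/2}[g].\tag{3.2}$$

**Proof.** The solutions $\varphi'^{-1/2}e^{\pm i\varphi}$ show that the transfer matrices at energy zero are uniformly bounded. Apply variation of constants and average the initial point over an interval of length $r\le L$. This gives

$$|u(x)|^2\le Cr^{-1}\|u\|_{H^1}^2+Cr\|hu\|^2.$$

For unit vectors in the range of $\Pi_\epsilon$, take $r=1/\epsilon$ if $\epsilon\le1$, and use the Sobolev inequality otherwise. We obtain

$$\sum_{|e_j|\le\epsilon}u_j(x)^2\le C\epsilon\qquad(\epsilon\ge1/L).\tag{3.3}$$

Next write a solution of $hu=eu$, $e>0$, as $\varphi'^{-1/2}z(\varphi)$. Then $-z''=(1+e\varphi'^{-2})z$. The Prüfer angle of $z$ increases by at most $N\pi+CeL$, so that $e_{N+1}\ge c/L$.

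Since $|e_j|\le C$ for $j\le N$, (3.3) gives $\rho\le C$. A dyadic summation in

$$B_{-1}(g)\le\sum_{j\le N}\frac{\|gu_j\|^2}{|e_j|+c/L}$$

completes (3.1).

By (2.6) and (3.1), the last term of (2.5) satisfies (3.2). For the other two, take $\epsilon=(\|g\|_\infty\mathcal E/\|g\|_1)^{1/2}$. Use (2.7) and (3.3) if $\epsilon\ge1/L$, and the second bound of (2.6) otherwise. ∎

The following statement expresses that the particles move with velocity close to $-\dot\varphi/\varphi'$.

**Proposition 3.1.** *Consider a smooth path of admissible phases, and let $v=\dot\varphi/\varphi'$. For any fixed real $f\in C^1$,*

$$\Big|\int f\dot\rho+\int\rho\,vf'\Big|\le C\ell^{1/2}\|f'\|\,\|v'\|.\tag{3.4}$$

*The quantity $M$ of Lemma 2.2 satisfies*

$$2M\le\Big(\int\rho v^2\Big)^{1/2}+C\ell^{1/2}\|v'\|.\tag{3.5}$$

**Proof.** Let $\mathcal G=v\partial_x+v'/2$ and $U'=v$, so that $[h,U]=-2\mathcal G$. Differentiating (1.3) and expanding the commutator, we find

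$$\dot Q=vQ'+2v'Q-\tfrac12v'''=[\mathcal G,h]+v'h+hv'.$$

Since $v$ vanishes at both ends, $\mathcal Gu_j$ satisfies the Dirichlet conditions. Therefore

$$\dot Q_{mj}=\tfrac12e_{mj}^2U_{mj}+(e_m+e_j)(v')_{mj}.\tag{3.6}$$

For $j\le N<m$ we have $e_j\le0<e_m$, and hence $|e_m+e_j|\le e_{mj}$.

By first order perturbation theory, $\dot\Psi$ is the sum of the determinants obtained by replacing $u_j$ by $u_m$, with coefficients $-\dot Q_{mj}/e_{mj}$. Thus

$$\int f\dot\rho=-2B_{-1}(f,\dot Q),\qquad M^2=B_{-3}(\dot Q).\tag{3.7}$$

Substituting (3.6) gives

$$\Big|\int f\dot\rho+B_1(f,U)\Big|\le2B_1(f)^{1/2}B_{-1}(v')^{1/2},\qquad2M\le B_1(U)^{1/2}+2B_{-1}(v')^{1/2}.$$

We conclude by (2.4) and (3.1). ∎

For a fixed $\tilde\varphi$, and $W=Q[\varphi]-Q[\tilde\varphi]$, the eigenvalue equation for $\Psi[\varphi]$ gives

$$\partial_t\mathcal E(\varphi|\tilde\varphi)=-\int W\dot\rho.\tag{3.8}$$

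**Lemma 3.2.** *Admissible phases satisfy*

$$\mathcal E(\varphi|\tilde\varphi)\le C\ell\|\varphi'-\tilde\varphi'\|_{H^2}^2.\tag{3.9}$$

*For $n=0,1,2$, the density $\rho$ of $\Psi[\varphi]$ satisfies*

$$\Big|\int g\rho\,\varphi'^{-n}-\frac{k^{1-n}}\pi\int g\Big|\le C\ell\big(1+\|\varphi'-k\|_{H^2}\big)[g].\tag{3.10}$$

**Proof.** Along the segment from $\tilde\varphi$ to $\varphi$, both $\|W\|$ and $\|\dot Q\|$ are at most $C\|\varphi'-\tilde\varphi'\|_{H^2}$. Hence (3.9) follows from (3.8), (3.7) and (3.1).

The free density is $\rho_0=L^{-1}\sum_{j\le N}(1-\cos(2\pi jx/L))$, so that $\|\rho_0-k/\pi\|\le C$. Apply (3.2) for $h[\varphi_0]$ to $\psi=\Psi[\varphi]$ and use (3.9). This proves (3.10) for $n=0$. Replacing $\varphi'^{-n}$ by $k^{-n}$ costs at most $C\|\varphi'-k\|\,\|g\|$. ∎

## 4. Asymptotics of the overlap on the half line

We assume (1.2) with $0<\alpha\le1$ and set

$$a=\int_0^L\langle x\rangle^{-\alpha}dx,\qquad b=\int_0^L\langle x\rangle^{-2\alpha}dx\le a,\qquad t_0=a\ell^8.$$

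We first construct $\varphi_1$. Let $k_1^2$ be the $N$-th eigenvalue of $-\partial_x^2+V$. Since $V$ tends to zero at infinity, Dirichlet–Neumann bracketing gives $k_1-k\to0$.

We use the Liouville–Green approximation to all orders [14] in the following form. The equation $-u''+Vu=k_1^2u$ has a solution on $[0,\infty)$ with $\operatorname{Im}\bar uu'=1$, with $c\le|u|\le C$, and with

$$|u|^{-2}=k_1-V/(2k_1)+R_0,\qquad|\partial^jR_0|\le C_j\langle x\rangle^{-2\alpha-j}.\tag{4.1}$$

The bounds are uniform for $k_1$ in a compact subset of $(0,\infty)$. One obtains this by iterating $p^2=k_1^2-V+p^{1/2}(p^{-1/2})''$ for large $x$, and correcting $p^{-1/2}\exp(i\int p)$ by a Volterra equation from infinity.

Set $\varphi_1(x)=\int_0^x|u|^{-2}$. Then $Q[\varphi_1]=V-k_1^2$, and $\varphi_1(L)=N\pi$ by Sturm's theorem. Thus $\varphi_1$ is admissible and $\Psi_i=\Psi[\varphi_i]$ for $i=0,1$. Define

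$$\theta=\varphi_1-\varphi_0,\qquad\theta_t=e^{-t\omega}\theta,\qquad Y(t)=\|\theta_t'\|^2=\|\dot\theta_t\|^2,\qquad X=\|\omega^{1/2}\theta\|^2=2\int_0^\infty Y\,dt.$$

The function $\theta'$ is $-V/(2k_1)+R_0$ minus its mean value. Hence

$$\|\theta'\|_1\le Ca,\qquad\|\theta'\|_{H^2}^2\le Cb,\qquad\|\theta''\|\le C,\qquad\|\theta'\|_q\le C_q\ \ (q>1/\alpha).$$

Now $\theta_t'$ is the Poisson integral of the even $2L$-periodic extension of $\theta'$. Up to sign, $\dot\theta_t$ is the conjugate Poisson integral, whose kernel is bounded by $C/(t+|x|)$ on $[-L,L]$. For $t\ge1$ this gives

$$\|\partial_x^j\theta_t'\|_q\le C_j\,a\,t^{-j-1+1/q}\quad(1\le q\le\infty),\qquad|\theta_t(x)|\le Ca\min(1,x/t),\tag{4.2}$$

$$\|\dot\theta_t\|_\infty+\|\dot\theta_t'\|\le Ca/t,\qquad\|\dot\theta_t\|_1\le C\ell a,\tag{4.3}$$

$$\|\theta_t'\|_r\le C_q\,t^{1/r-1/q}\qquad(1/\alpha<q\le r\le\infty).\tag{4.4}$$

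By (4.4) there is a constant $T$ such that the phases $\varphi_i+s\theta_t$ are admissible, with a common $A$, for $|s|\le1/2$ and $t\ge T$. Every phase used below is a convex combination of these. For all of them $\|\varphi''\|\le C$, and the right hand side of (3.10) is at most $C\ell a^{1/2}[g]$.

We shall measure errors by

$$\varepsilon(t)=\ell a^{5/2}t^{-3/2}.$$

For $t\ge t_0$ we have $a^3/t^2\le\varepsilon(t)\le a^2/t$. Furthermore $\int_{t_0}^\infty\varepsilon\,dt=2a^2\ell^{-3}$.

**Lemma 4.1.** *For $i=0,1$, $t\ge t_0$ and $|s|,|\sigma|\le1/2$,*

$$\mathcal E(\varphi_i+s\theta_t\,|\,\varphi_i+\sigma\theta_t)=\frac k\pi(s-\sigma)^2Y(t)+O(\varepsilon(t)).\tag{4.5}$$

*The potential $W=Q[\varphi_i+s\theta_t]-Q[\varphi_i+\sigma\theta_t]$ satisfies*

$$\big[W+2k(s-\sigma)\theta_t'\big]\le Ca^{3/2}/t.\tag{4.6}$$

**Proof.** Write $y=\theta_t'$ and $\eta=|\varphi_i'-k|+|y|+|y'|$, so that $\|\eta\|_1\le Ca$ and $\|\eta\|_\infty\le C$. From (1.3) and (4.1),

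$$|W+2k(s-\sigma)y|\le C\big\{(\eta+\langle x\rangle^{-1-\alpha})|y|+|y'|+|y''|\big\}.$$

By (4.2), this is $O(a^2/t)$ in $L^1$ and $O(a/t)$ in $L^\infty$. That proves (4.6).

Similarly, $W'=-2k(s-\sigma)y'+R$ with

$$|R|\le C\big\{\eta|y'|+\langle x\rangle^{-1-\alpha}(|y|+|y'|)+|y''|+|y'''|\big\}.$$

In particular $\|W'\|\le Ca/t$. Using $|\theta_t|\le Cax/t$ in the second term and $|\theta_t|\le Ca$ in the others, we also get $\|\theta_tR\|_1\le Ca^3/t^2$.

We now take $s$ as the path parameter, so that $v=\theta_t/(\varphi_i'+sy)$. Hardy's inequality and (4.2) give

$$\|v'\|\le C\big(\|y\|+\|\theta_t/x\|+\|\theta_ty'\|\big)\le Cat^{-1/2}.$$

By (3.8) and (3.4), the $s$ derivative of the left hand side of (4.5) is

$$\int\rho\,vW'+O(\varepsilon)=-2k(s-\sigma)\int\rho\,vy'+O(\varepsilon).$$

Since $[\theta_ty']\le Ca^2t^{-3/2}$, (3.10) shows that the last integral is

$$\pi^{-1}\int\theta_t\theta_t''+O(\varepsilon)=-Y/\pi+O(\varepsilon).$$

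Integration from $\sigma$ to $s$ yields (4.5). ∎

**Proposition 4.1.** *Let $V$ satisfy (1.2) with $0<\alpha\le1$. Then*

$$\Big|\log|S|+\frac X{4\pi}\Big|\le C\mathcal R,\qquad\mathcal R=\ell b+\ell\int_0^{t_0}Y\,dt+a^2\ell^{-2}.\tag{4.7}$$

**Proof.** *Lower bound on $|S|$.* We apply (2.2) to $\psi=\Psi[(\varphi_0+\varphi_1)/2]$. With $s_0=1/2$ and $s_1=-1/2$, the phase of $\psi$ is $\varphi_i+s_i\theta$ for both values of $i$. We join it to $\varphi_i$ by the segment ending at $\varphi_i+s_i\theta_T$, followed by the path $\varphi_i+s_i\theta_t$, $t\ge T$. Along that path $K(\cdot|\Psi_i)\to0$ as $t\to\infty$. We can therefore bound $K(\psi|\Psi_i)$ by integrating (2.3).

By (3.5) and (3.9),

$$M\mathcal E^{1/2}\le C\ell\,\|\dot\varphi\|_{H^1}\|\varphi'-\varphi_i'\|_{H^2}.$$

On the segment, both norms are at most $Cb^{1/2}$, because $\|\theta-\theta_T\|\le T\|\theta'\|$. For $T\le t\le t_0$, both are at most $CY(t/2)^{1/2}$. These two parts of the path contribute $O(\mathcal R)$.

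For $t\ge t_0$ we have $v=s_i\dot\theta_t/\varphi'$. From (4.2) and (4.3),

$$\|v'\|\le Ca/t,\qquad[\dot\theta_t^2]\le Ca^2t^{-3/2}.\tag{4.8}$$

Hence (3.5), (3.10) and (4.5) give

$$4M^2\le\frac Y{4\pi k}+C\varepsilon,\qquad\mathcal E\le\frac{kY}{4\pi}+C\varepsilon,$$

so that $2M\mathcal E^{1/2}\le Y/4\pi+C\varepsilon$. It follows that $K(\psi|\Psi_i)\le X/8\pi+C\mathcal R$. By (2.2),

$$-\log|S|\le X/4\pi+C\mathcal R.$$

*Upper bound on $|S|$.* Let $f_t=\frac12\int_t^\infty\theta_\tau'\,d\tau$ and $F_t=\sum_jf_t(x_j)$. Since $\theta_t(x)$ is harmonic in $(t,x)$,

$$\dot f_t=-\tfrac12\theta_t',\qquad f_t'=\tfrac12\dot\theta_t.$$

We start from

$$|S|\le\|e^{F_{t_0}}\Psi_0\|\,\|e^{-F_{t_0}}\Psi_1\|.\tag{4.9}$$

Let $t\ge t_0$ and let $\psi$ be the normalization of $e^{\pm F_t}\Psi_i$. Let $\mathcal E$ be its excess energy for $H_i$, and let $\rho_i$ be the density of $\Psi_i$. By Lemma 2.1, (3.2), (3.10) and (4.8),

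$$\mathcal E\le\frac{kY}{4\pi}+C\varepsilon+C(\ell\mathcal E)^{1/2}a^2t^{-3/2}.$$

This implies first $\mathcal E\le Ca^2/t$, and then $\mathcal E\le kY/4\pi+C\varepsilon$.

The excess energy of $\psi$ for the phase $\varphi_i+s\theta_t$ is nonnegative. With $W=Q[\varphi_i+s\theta_t]-Q[\varphi_i]$, this reads

$$\mathcal E+\int W(\rho_\psi-\rho_i)+\mathcal E(\varphi_i\,|\,\varphi_i+s\theta_t)\ge0.$$

By (3.2) and (4.6), replacing $W$ by $-2ks\theta_t'$ costs $O(\varepsilon)$. Taking $s=\pm1/2$ and using (4.5), we obtain

$$\Big|\int\dot f_t(\rho_\psi-\rho_i)\Big|\le\frac Y{4\pi}+C\varepsilon.$$

We integrate from $t_0$ to infinity with the help of Lemma 2.1:

$$\log\|e^{\pm F_{t_0}}\Psi_i\|\le\pm\int f_{t_0}\rho_i+\frac X{8\pi}+C\mathcal R.\tag{4.10}$$

It remains to compare the two mean values. We apply (3.4) and (3.10) along $\varphi_0+s\theta$, $0\le s\le1$, with $f=f_{t_0}$. Here

$$\|v'\|\le Ca,\qquad\|f'\|\le Cat_0^{-1/2},\qquad[\theta f']\le C\ell^{1/2}a^2t_0^{-1/2}.$$

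Both errors are therefore $O(a^2\ell^{-2})$, and

$$\int f(\rho_0-\rho_1)=\frac1\pi\int\theta f'+O(\mathcal R)=-\frac1{2\pi}\langle\theta,\omega e^{-t_0\omega}\theta\rangle+O(\mathcal R)=-\frac X{2\pi}+O(\mathcal R).$$

Together with (4.9) and (4.10), this gives $\log|S|\le-X/4\pi+C\mathcal R$. ∎

**Proof of Proposition 1.1.** If $\alpha<1$, then $b/a$ decays like a power of $L$. Since $Y\le Cb$, we get $\mathcal R=o(a^2)$. If $\alpha=1$, then $a=O(\ell)$ and $b=O(1)$. Taking $r=2$ and $q$ close to $1$ in (4.4), we get $\mathcal R=O(\ell^{1+\delta})$ for every $\delta>0$.

To evaluate $X$, set $p_n=n\pi/L$ and

$$J(g)=\sum_{n\ge1}\frac1n\Big(\int_0^Lg(x)\cos(p_nx)\,dx\Big)^2.$$

Then $X=(2/\pi)J(\theta')$. The seminorm $J^{1/2}$ vanishes on constants. Splitting the sum at $n=L$ gives $J(R_0)\le C\ell\|R_0\|_1^2+C\|R_0\|^2\le C\ell b^2$, which is negligible in both cases. By (4.1), it suffices to compute $J(V)/(8\pi^2k_F^2)$.

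Let $I_n=\int_0^LV\cos(p_nx)\,dx$, and integrate by parts in the region $x\ge1/p_n$.

For $\alpha<1$ this gives $|I_n|\le Cp_n^{\alpha-1}$. For fixed $n$,

$$L^{\alpha-1}I_n\to\kappa\int_0^1y^{-\alpha}\cos(n\pi y)\,dy.$$

Dominated convergence yields (1.6).

For $\alpha=1$ it gives $I_n=O(1/p_n)$ when $p_n\ge1$, and $I_n=\int_0^{1/p_n}V+O(1)$ otherwise. Consequently

$$J(V)\sim\kappa^2\sum_{n\le L}n^{-1}\log^2(L/n)\sim\kappa^2\ell^3/3.$$

This is (1.5). ∎

**Remark 4.1.** For $\alpha=1$, we have proved (1.4) with an additive error $O(\log^{1+\delta}L)$. It therefore also determines the contributions of order $\log^2L$ in terms of $\theta$.

## 5. Higher dimensions and interacting gases

We now make the assumptions of Proposition 1.2, and write $\mathcal E_\lambda$ for the excess energy for $H_\lambda$. The relevant conservation law is that of momentum: the force exerted by the tail of $V$ must be balanced by a stress in the gas.

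In the interacting case we shall use two elementary bounds. Let $n_z$ be the occupation numbers of a fixed grid of small cubes. Since $w\ge0$ and $w(0)>0$, every configuration of $n$ particles satisfies

$$\sum_zn_z^2\le n+C\sum_{i<j}w(x_i-x_j).\tag{5.1}$$

On the other hand, the Dirichlet ground state energy of $n$ particles in a ball or cube of radius $r\ge1$ is at most

$$C(n+n^2r^{-d}).\tag{5.2}$$

To see this, use as trial state the free ground state in an inscribed cube, and note that $n^{1+2/d}r^{-2}\le n+n^2r^{-d}$ for $d\ge2$.

**Lemma 5.1.** *There is $\chi\in C_0^\infty((-1,1)^d\setminus\{0\})$ such that $v(x)=x\chi(x/L)$ satisfies*

$$\Big|\int\rho_{\Psi_\lambda}\,v\cdot\nabla V\Big|\ge cL^{d-\alpha}\qquad(0\le\lambda\le1).\tag{5.3}$$

*Furthermore, there is $c_0>0$ such that every state satisfies*

$$\mathcal E_0(\psi)+\mathcal E_1(\psi)\ge\Delta_L:=c_0L^{d-2\alpha}.\tag{5.4}$$

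**Proof.** For the ideal gas, the Fermi energy is bounded. The Fermi projection is thus bounded by $Ce^{\Delta-\lambda V}$, so that $\rho_{\Psi_\lambda}\le C$. For the interacting gas, (5.1) and (5.2) bound the expectation of $\sum n_z^2$ by $CL^d$.

In both cases we can choose $\chi\ge0$, equal to one on most of the cube, so that the set $\{\chi(x/L)=1\}$ carries at least half of the density. Since $x\cdot\nabla V$ has a constant sign at infinity, (5.3) follows.

Let $U_s$ be the unitary group induced by the flow of $v$ on all particles. The derivatives of $v$ of order at least one are bounded uniformly in $L$, and $(v\cdot\nabla)v$ is uniformly Lipschitz. After a change of variables, the second $s$ derivative of $\langle U_s\psi,H_\lambda U_s\psi\rangle$ for $|s|\le1$ is therefore controlled by $N$, the kinetic energy of $\psi$ and the expected number of pairs within a fixed distance. For $\psi=\Psi_{1/2}$ these are $O(L^d)$, by (5.1) in the interacting case.

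Use $U_s\psi$ as a trial state for $H_0$ and $U_{-s}\psi$ for $H_1$. The first variations of $H_0$ cancel. With the right sign of $s$, (5.3) gives

$$E_0+E_1\le2E_{1/2}-c|s|L^{d-\alpha}+Cs^2L^d.$$

We minimize in $s$ and use $H_0+H_1\ge2E_{1/2}$. ∎

**Lemma 5.2.** *Let $V=V_{\rm in}+V_{\rm out}$, with both terms smooth. Suppose there are $0<\delta\le1/8$, $\nu\in\mathbb R$ and $\Gamma>0$ such that every state with $\min(\mathcal E_0,\mathcal E_1)\le\delta\Delta_L$ satisfies*

$$\Big|\int V_{\rm in}\rho_\psi-\nu\Big|\le\Delta_L/4,\qquad\int|\nabla V_{\rm out}|^2\rho_\psi\le\Gamma.\tag{5.5}$$

*Then $|S|\le\exp(-\delta^{1/2}\Delta_L^{3/2}\Gamma^{-1/2})$.*

**Proof.** Let $F=\sum V_{\rm out}(x_i)+\nu+E_0-E_1$ and $s_*=(\delta\Delta_L/\Gamma)^{1/2}$. Let $\psi_s$ be the normalization of $e^{-sF}\Psi_0$. By Lemma 2.1, (5.5) and continuity in $s$,

$$\mathcal E_0(\psi_s)\le s^2\Gamma\le\delta\Delta_L\qquad(0\le s\le s_*).$$

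It then follows from (5.4) and (5.5) that

$$\langle\psi_s,F\psi_s\rangle\ge\mathcal E_1(\psi_s)-\mathcal E_0(\psi_s)-\Delta_L/4\ge\Delta_L/2.$$

Hence $\|e^{-s_*F}\Psi_0\|\le e^{-s_*\Delta_L/2}$. The same argument gives the same bound for $\|e^{s_*F}\Psi_1\|$. The product of the two norms bounds $|S|$. ∎

The next lemma is proved in Appendix A1.

**Lemma 5.3.** *For the interacting gas, $\lambda=0,1$ and $r\ge1$, every state satisfies*

$$\int_{|x|\le r}\rho_\psi\le C\big(r^d+\mathcal E_\lambda(\psi)\big).\tag{5.6}$$

Fix $\zeta\in C_0^\infty(\{|x|<2\})$ with $\zeta=1$ for $|x|\le1$. In the applications of Lemma 5.2 we take $V_{\rm in}=\zeta(x/r)V$.

**Proof of Proposition 1.2, Part (2).** Choose $r$ by $r^{d-\alpha}=\delta\Delta_L$. Then $1\ll r\ll L$ and $r^d\ge\delta\Delta_L$. For the states in Lemma 5.2, a dyadic summation of (5.6) gives

$$\int|V_{\rm in}|\rho_\psi\le C\delta\Delta_L,\qquad\int|\nabla V_{\rm out}|^2\rho_\psi\le\Gamma:=C\int_r^Ls^{d-2\alpha-3}ds.$$

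Thus (5.5) holds with $\nu=0$ for a small fixed $\delta$.

According as $\alpha$ is smaller than, equal to or larger than $d/2-1$, $\Gamma$ is $O(L^{d-2\alpha-2})$, $O(\log L)$ or $O(r^{d-2\alpha-2})$. Since $r=cL^{(d-2\alpha)/(d-\alpha)}$, Lemma 5.2 gives the three stated bounds. ∎

**Proof of Proposition 1.2, Part (1).** We treat two ranges of $\alpha$.

*The case $\alpha<1$.* We apply Lemma 2.3 to the free gas, with density $\rho_0$ and $\mathcal E=\mathcal E_0(\psi)$. Its eigenfunctions are products of sines, bounded by $L^{-d/2}$. Counting lattice points in a spherical shell gives

$$\operatorname{tr}|g|\Pi_\epsilon\le C(\epsilon+\epsilon^{d/2})\|g\|_1\qquad(\epsilon\ge c/L).$$

In the last sum of (2.5), the terms with $|e_j|,|e_m|\le\epsilon$ add up to the trace of $g\Pi_\epsilon P\gamma P^\perp\Pi_\epsilon$. Its modulus is at most $\operatorname{tr}|g|\Pi_\epsilon$. The other terms have $e_{mj}\ge\epsilon$, and are estimated by (2.4) and (2.6). Altogether,

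$$\Big|\int g(\rho_\psi-\rho_0)\Big|\le C\big\{(\epsilon+\epsilon^{d/2})\|g\|_1+\epsilon^{-1}\|g\|_\infty\mathcal E+\epsilon^{-1}\|\nabla g\|\,\mathcal E^{1/2}\big\}.$$

Let $1\le r\le CL$, and decompose $\zeta(x/r)V$ smoothly into dyadic pieces at radii $1\le s\le r$. For the piece at radius $s$ take $\epsilon=s^{-\alpha}/\eta_s$, where $\eta_s=\eta(s/r)^\sigma$, $0<\eta\le1$ and $0<\sigma d/2<d-2\alpha$. That piece contributes at most

$$C\eta_s\mathcal E+C\eta_s^{-d/2}s^{d-2\alpha}.$$

After summation and a change of $\eta$, we obtain for every $\eta>0$

$$\Big|\int\zeta(x/r)V(\rho_\psi-\rho_0)\Big|\le\eta\,\mathcal E_0(\psi)+C_\eta r^{d-2\alpha}.\tag{5.7}$$

Since $E_1\le E_0+\int V\rho_0$, the choice $r=\sqrt d\,L$ and $\eta=1/2$ gives $\mathcal E_0\le2\mathcal E_1+C\Delta_L$. All the states in Lemma 5.2 therefore have $\mathcal E_0\le C\Delta_L$.

We now fix $\eta$ small in (5.7), and then $r/L$ small. The first condition of (5.5) holds with $\nu=\int V_{\rm in}\rho_0$. The second holds with

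$$\Gamma=N\|\nabla V_{\rm out}\|_\infty^2\le CL^{d-2\alpha-2}.$$

Lemma 5.2 gives (1.7).

*The case $\alpha\ge1$.* Let $h_0=-\Delta$ and $h_1=h_0+V$, with Fermi projections $P$ and $P_1$. Let $I=\|P^\perp P_1\|_{HS}$, so that $\|P_1-P\|_{HS}^2=2I^2$. Anderson's inequality [3] reads

$$|S|^2=\det\big(PP_1P|_{\operatorname{Ran}P}\big)\le e^{-I^2}.\tag{5.8}$$

With $v$ from Lemma 5.1, let $Z=[v\cdot\nabla+\frac12\nabla\cdot v,\,h_0]$. A commutator with $h_i$ has zero expectation in an eigenfunction of $h_i$. Hence $\operatorname{tr}ZP=0$ and $\operatorname{tr}(Z+v\cdot\nabla V)P_1=0$, and (5.3) gives

$$|\operatorname{tr}Z(P_1-P)|\ge cL^{d-\alpha}.\tag{5.9}$$

We estimate this trace in blocks relative to $P$. The operator $Z$ is symmetric, and $\pm Z\le C(h_0+1)$. Since $h_1P_1$ is bounded,

$$\|h_0P^\perp P_1\|_{HS}\le CI+\|VP_1\|_{HS}\le C(I+\|V\|)\le C(I+L^{(d-1)/2}).$$

The two diagonal blocks therefore contribute at most $CI(I+L^{(d-1)/2})$.

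The coefficients of $Z$ are uniformly smooth, compactly supported functions of $x/L$. In the sine basis, indexed by $\mathbb N^d$, it follows that $|Z_{mn}|\le C_q\langle m-n\rangle^{-q}$ for all $q$ and all occupied $n$. At most $C(1+s)L^{d-1}$ occupied indices lie within distance $s$ of the Fermi sphere. Hence $\|P^\perp ZP\|_{HS}^2\le CL^{d-1}$, and the off-diagonal blocks contribute at most $CIL^{(d-1)/2}$.

Comparing with (5.9), we find

$$I^2\ge c\min(L^{d-\alpha},L^{d+1-2\alpha})=cL^{d+1-2\alpha}.$$

By (5.8), this proves (1.7). ∎

## Appendix A1

**Proof of Lemma 5.3.** Fix $\lambda$. Let $H$ and $E(n)$ denote the Hamiltonian and the ground state energy for $n\le N$ particles. Let $R\ge1$ exceed the range of $w$.

Choose smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ on the ball $B(y,r)$, $\chi_1=0$ outside $B(y,2r)$, and $|\nabla\chi_j|\le C/r$. For an $n$ particle state $\psi$ and a set $I$ of indices, put

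$$\psi_I=\prod_{i\in I}\chi_1(x_i)\prod_{i\notin I}\chi_2(x_i)\,\psi.$$

Let $\mathcal N$ be the number of particles in $B(y,2r)$. Then $\sum_I|\psi_I|^2=|\psi|^2$, and $|I|\le\mathcal N$ where $\psi_I\ne0$. The IMS localization formula gives

$$\sum_I\langle\psi_I,H\psi_I\rangle\le\langle\psi,H\psi\rangle+Cr^{-2}\langle\psi,\mathcal N\psi\rangle.\tag{A1.1}$$

For fixed $(x_i)_{i\in I}$, $\psi_I$ has the prescribed statistics in the other variables, and vanishes when one of them is in $B(y,r)$.

We first prove that

$$E(N)\le E(N-p)+Cp\qquad(1\le p\le N).\tag{A1.2}$$

Let $\psi$ be a ground state with $N-p$ particles. Take $r=2R+cp^{1/d}$, with $c$ so small that $r\le L/4$. By (5.1), (5.2) and an average over $y\in(-L/2,L/2)^d$, we can choose $y$ so that $\langle\psi,\mathcal N^2\psi\rangle\le Cr^{2d}$.

In $\psi_I$, discard the particles in $I$, and insert $|I|+p$ particles in the ground state of $B(y,r-R)$. These do not interact with the remaining ones. The supports are disjoint, so that symmetrization or antisymmetrization does not change the energy. Since $w\ge0$ and $V$ is bounded, (5.2) gives

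$$E(N)\|\psi_I\|^2\le\langle\psi_I,H\psi_I\rangle+C\big(|I|+p+(|I|+p)^2r^{-d}\big)\|\psi_I\|^2.$$

We sum over $I$ and use (A1.1). Since $r^d$ is comparable to $p$, this proves (A1.2).

Now let $\psi$ be any $N$ particle state. Take $y=0$ and set $n(r)=\int_{|x|\le r}\rho_\psi$. Apply (5.1) to the particles in $I$ and (A1.2) to the others. This gives

$$\langle\psi_I,H\psi_I\rangle\ge\big(E(N)-C|I|+c|I|^2r^{-d}\big)\|\psi_I\|^2\ge\big(E(N)+|I|-Cr^d\big)\|\psi_I\|^2.$$

Since $\sum_I|I|\,\|\psi_I\|^2\ge n(r)$, (A1.1) implies

$$n(r)\le\mathcal E_\lambda(\psi)+Cr^d+Cr^{-2}n(2r).$$

Choose $r_0$ with $2^dCr_0^{-2}\le1/2$. The supremum of $n(r)/(r^d+\mathcal E_\lambda(\psi))$ over $r\ge r_0$ is finite, and the last inequality bounds it by a constant plus half of itself. This proves (5.6) for $r\ge r_0$. Smaller radii follow by monotonicity. ∎
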